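\documentclass[11pt, a4paper]{article}
\usepackage{times, a4wide, enumerate}
\usepackage[british]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Set-up}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\proj}{\mathrm{proj}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
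\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\rb}{{\rho_\bullet}}

\begin{document}

\title{Compatible systems of symplectic Galois representations\\ with prescribed projective field of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias-de-Reyna, Dieulefait and Wiese showed that the residual images of a symplectic
compatible system are governed by one number field, its projective field of definition.
By placing a cyclic subfield in it, they obtained $\PSp_n(\FF_{\ell^d})$ or
$\PGSp_n(\FF_{\ell^d})$ as a residual image for a positive density of primes~$\ell$.

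We prove that the whole field can be prescribed. Every totally real number field, and no
other, is the projective field of definition of a pure symplectic compatible system
over~$\QQ$ with dense image, and it occurs in every sufficiently large even dimension.
The inner twists can be prescribed too. We also determine the residual images assuming only
that one member of the system has dense image. Consequently, for large~$n$ a single
system realises the simple group $\PSp_n(\FF_{\ell^d})$ over~$\QQ$ for a set of primes of
density arbitrarily close to~$1$. For $d\ge2$ no single system achieves density~$1$.
\end{abstract}

\section{Introduction}

The series \cite{I,II,III} proves that, given an even integer~$n$ and a positive
integer~$d$, one of the groups $\PSp_n(\FF_{\ell^d})$ and $\PGSp_n(\FF_{\ell^d})$ is a
Galois group over~$\QQ$ for a positive density of primes~$\ell$. Its first part attaches to a
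compatible system~$\rb$ the field $E_\rb$ generated by the traces of Frobenius, and the
subfield $K_\rb$ fixed by the inner twists, called the projective field of definition. The
finite fields occurring in the projective residual images are the residue fields of~$K_\rb$.

This leaves three questions.
\begin{enumerate}[(1)]
\item What is needed to determine the images? Theorem~1.3 of~\cite{I} assumes that almost all
residual images are huge, and imposes conditions on the multiplier and on the inertia groups
above~$\ell$. It does not decide between $\PSp_n$ and $\PGSp_n$.

\item Which fields $K_\rb$ occur for systems over~$\QQ$? A maximally induced place, as
in \cite{I} and~\cite{KLS}, puts a Gaussian period into~$K_\rb$. Traces of inertia can only
supply abelian subfields, and they give no upper bound for the field.

\item How large can the density in Theorem~1.4 of~\cite{I} be? It depends on all
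of~$K_\rb$, so a subfield does not determine it.
\end{enumerate}

\subsection*{Statement of the results}

Let $\rb=(\rho_\lambda)_\lambda$ with $\rho_\lambda:G_F\to\GSp_n(\overline L_\lambda)$ be a
symplectic compatible system over a number field~$F$; see Set-up~\ref{setup}. We call it
\emph{dense} if the image of $\rho_\lambda^\proj$ is Zariski dense in $\PGSp_n$ for at least
one~$\lambda$, and \emph{pure} if its Frobenius eigenvalues are Weil numbers of a fixed weight.
Put
$$a_\fp=\Tr\rho_\lambda(\Frob_\fp),\qquad b_\fp=a_\fp\cdot\Tr\rho_\lambda(\Frob_\fp^{-1}).$$
We write $\kappa(M)$ for the residue field of a local field~$M$ and $\chi_\ell$ for the
cyclotomic character. Densities are Dirichlet densities.

\begin{thm}\label{thm:1}
Let $\rb$ be a dense symplectic compatible system and let $K$ be the field generated by
the~$b_\fp$. For all $\ell$ in a set of primes of density one and all $\lambda\mid\ell$, the
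image of $\overline\rho_\lambda^\proj$ is conjugate to $\PSp_n(\kappa(K_\lambda))$ if every
$b_\fp$ with $\fp\nmid\ell$ is a square in~$K_\lambda$, and to $\PGSp_n(\kappa(K_\lambda))$
otherwise.
\end{thm}

We prove this in Section~\ref{sec:images}. There we also show that one huge residual image in
large characteristic makes a system dense, and that $K=K_\rb$ in the setting of~\cite{I}. We
therefore write $K_\rb$ for~$K$ in general. Our main result answers the second question.

\begin{thm}\label{thm:2}
Let $K$ be a totally real number field and $a\in\{2,3\}$. For every sufficiently large
even~$n$ there is an $n$-dimensional pure and dense symplectic compatible system~$\rb$
over~$\QQ$ with multiplier $\chi_\ell^a$ and
$$E_\rb=K_\rb=K.$$
Conversely, $K_\rb$ is totally real for every pure and dense symplectic compatible system.
\end{thm}

If the dimension is allowed to be sufficiently divisible, the inner twists can be chosen freely
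as well.

\begin{thm}\label{thm:3}
Let $E/K$ be a Galois extension of totally real number fields whose group~$\Delta$ is killed
by~$2$, and let $\sigma\mapsto\epsilon_\sigma$ be an injective homomorphism
$\Delta\to\Hom(G_\QQ,\{\pm1\})$. There is an even integer~$n_1$ such that, for every
sufficiently large multiple $n$ of~$n_1$, there is an $n$-dimensional pure and dense symplectic
compatible system~$\rb$ over~$\QQ$ with
$$E_\rb=E,\qquad K_\rb=K,\qquad \sigma(a_p)=\epsilon_\sigma(\Frob_p)\,a_p\quad(\sigma\in\Delta).$$
Its multiplier is $\chi_\ell^a$, where the parity of~$a$ can be prescribed. Conversely, every
pure and dense symplectic compatible system over~$\QQ$ whose multiplier is a power
of~$\chi_\ell$ gives rise to such data $(E,K,\epsilon)$.
\end{thm}

Theorems \ref{thm:2} and~\ref{thm:3} are proved in Section~\ref{sec:systems}. In
Section~\ref{sec:IGP} we deduce the answer to the third question.

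\begin{thm}\label{thm:4}
Let $d\ge1$ and $\varepsilon>0$. For every sufficiently large even~$n$ there are a compatible
system~$\rb$ over~$\QQ$ and a set $\mathcal L$ of primes of density greater than
$1-\varepsilon$ such that $\overline\rho_\lambda^\proj$ has image $\PSp_n(\FF_{\ell^d})$ for all
$\ell\in\mathcal L$ and all $\lambda\mid\ell$. For these~$\ell$, both $\PSp_n(\FF_{\ell^d})$
and $\Sp_n(\FF_{\ell^d})$ are Galois groups over~$\QQ$ of fields unramified outside $\ell$ and a
finite set independent of~$\ell$.

The same holds for $\PGSp_n(\FF_{\ell^d})$ if $d$ is odd or $n$ is sufficiently divisible. If
$d\ge2$, no dense symplectic compatible system has $\PSp_n(\FF_{\ell^d})$ or
$\PGSp_n(\FF_{\ell^d})$ among its projective residual images for a density one set of~$\ell$.
\end{thm}

One would like to have density one for every fixed pair $(n,d)$, by using infinitely many
systems. We do not prove this. Our lower bound for~$n$ depends on~$K$, hence on $d$
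and~$\varepsilon$, and for small~$n$ we add nothing to the existence theorem of~\cite{III}. For
$n=2$, positive density is due to Dieulefait and Wiese~\cite{DiWi}, and Wiese~\cite{Wi} deduced
density one from Maeda's conjecture.

Theorem~\ref{thm:1} rests on theorems of Pink~\cite{Pi} and Larsen~\cite{La}. The study of
splitting fields of Frobenius polynomials in its proof follows ideas of Larsen and
Pink~\cite{LP} and of Prasad and Rapinchuk~\cite{PR}. Related descriptions of images through
inner twists are in \cite{KKW} and~\cite{Sh}.

Our systems come from Katz's middle convolution~\cite{Ka1}, and we compute their monodromy in
the manner of \cite{Ka2} and~\cite{Za}. Dettweiler and Reiter~\cite{DR} used convolution to
realise symplectic groups over~$\FF_q$ in dimension large compared with~$q$, and
Dettweiler~\cite{Det} studied the resulting compatible systems. Nesterov~\cite{Ne} recently
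treated linear and unitary groups with cyclic covers. These constructions start from sheaves with
finite monodromy, so their traces are cyclotomic. We start instead from a curve in the Hilbert
modular variety of~$K$. Convolution turns its push-forward to~$\PP^1$ into a family with full
symplectic monodromy and the same trace field. A rational cusp of the curve lets us reach every
large even dimension.

\section{Residual images of a dense compatible system}\label{sec:images}

In this section we prove Theorem~\ref{thm:1}. The main step is to pass from one dense member to
all members above a density one set of primes, including the places of higher degree.

\begin{setup}\label{setup}
Let $F$ and $L$ be number fields, $S$ a finite set of places of~$F$, and $n$ even.
\begin{itemize}
\item For each finite place $\lambda\mid\ell$ of~$L$ we are given a continuous
$\rho_\lambda:G_F\to\GSp_n(\overline L_\lambda)$. For $\fp\notin S$ with $\fp\nmid\ell$ it is
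unramified at~$\fp$, and $\rho_\lambda(\Frob_\fp)$ has a characteristic polynomial
$P_\fp\in\cO_L[X]$ independent of~$\lambda$. The image lies in $\GSp_n(M_\lambda)$ for a
finite extension $M_\lambda/L_\lambda$.

\item Put $\bG=\PGSp_n$. We call $\lambda$ \emph{dense} if $\rho_\lambda^\proj(G_F)$ is Zariski
dense in~$\bG$, and we assume that a dense place exists.

\item For $g\in\GSp_n$ with multiplier $m(g)$, let
$b(g)=\Tr(g)\Tr(g^{-1})=\Tr(g)^2/m(g)$, and let $R(g)$ be the characteristic polynomial of
$g^2/m(g)\in\Sp_n$. These are class functions on~$\bG$.

\item If $b(g)\ne0$, then $m(g)=\Tr(g)/\Tr(g^{-1})$. So for $b_\fp\ne0$ the polynomial
$R_\fp=R(\rho_\lambda(\Frob_\fp))$ lies in $L[X]$ and is independent of~$\lambda$. Let $K$ be
generated by the~$b_\fp$, and let $K'$ be generated over~$K$ by the coefficients of these~$R_\fp$.
\end{itemize}
\end{setup}

Discarding finitely many~$\fp$ changes neither $K$ nor~$K'$. Indeed, by Chebotarev's theorem and
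continuity, the discarded numbers lie in the completion, at almost every place of~$L$, of the
field generated by the others.

\begin{lem}\label{lem:pink}
Let $\Lambda$ be a set of dense places above a prime~$\ell$, and let $A=\prod_vK'_v$ be the
closure of $K'$ in $\prod_{\lambda\in\Lambda}M_\lambda$. Then $K$ is dense in~$A$, and the image
of $(\rho_\lambda^\proj)_{\lambda\in\Lambda}$ is an open subgroup of $H(A)$ for a form $H$
of~$\bG$ over~$A$.
\end{lem}

\begin{proof}
In characteristic zero, \cite[Theorem~0.2]{Pi} says that a compact subgroup of
$\prod\bG(M_\lambda)$ which is Zariski dense in each factor is open in $H(A_0)$, for a
$\QQ_\ell$-subalgebra $A_0\subseteq\prod M_\lambda$ and a form $H$ of~$\bG$ over~$A_0$. All
automorphisms of~$\bG$ are inner, so $b$ and~$R$ are defined over~$A_0$ on~$H$. Thus
$K'\subseteq A_0$. As $b$ is not constant, its values on an open subgroup of $H(A_0)$ contain a
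nonempty open subset of~$A_0$. They lie in the closure of~$K$, which therefore equals~$A_0$.
\end{proof}

\begin{defi}
A place $\fp\notin S$ is \emph{regular} if $b_\fp\ne0$ and the roots $\beta_1,\dots,\beta_n$
of~$R_\fp$ are such that no $\beta_i/\beta_j$ with $i\ne j$ is a root of unity. A place
$v\mid\ell$ of~$K'$ is \emph{good} if there are regular $\fp_1,\fp_2\nmid\ell$ such that,
over~$K'_v$, the polynomial $R_{\fp_1}$ is irreducible and $R_{\fp_2}$ splits completely.
\end{defi}

\begin{lem}\label{lem:good}
If $v$ is good, then every $\lambda\mid v$ is dense, and the form $H$ is split at~$v$.
\end{lem}

\begin{proof}
On a small open subgroup $U\subseteq G_F$ the multiplier has a square root, and
$\rho'=\rho_\lambda\otimes m^{-1/2}$ takes values in~$\Sp_n$. Shrink $U$ so that the Zariski
closure $G'$ of $\rho'(U)$ is connected, and so that $\Tr\rho'$, which is the square root
of~$b$ close to~$n$, takes values in~$K'_v$. The absolute Galois group of~$K'_v$ then permutes
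the classes of the composition factors of~$\rho'$.

Choose $e\ge1$ with $\Frob_{\fp_i}^e\in U$ for $i=1,2$. The eigenvalues of
$\rho'(\Frob_{\fp_i}^{2e})$ are the $e$-th powers of the roots of~$R_{\fp_i}$, and they are
distinct. For $i=2$ they lie in~$K'_v$, so the Galois group fixes each composition factor. For
$i=1$ they are permuted transitively, so there is only one factor. Hence $G'$ is irreducible,
and so it is semisimple with centre in $\{\pm1\}$.

Since a dense place exists, the $R_\fp$ are Zariski dense in the $n/2$-dimensional space of monic
reciprocal polynomials. A fixed power of every Frobenius element lies in~$U$, so $G'$ has
rank~$n/2$. A connected reductive subgroup of full rank is the connected centraliser of its
centre~\cite{BdS}. Therefore $G'=\Sp_n$.

Finally, the image of $\Frob_{\fp_2}$ lies in a maximal torus of~$H$ over~$K'_v$. The long roots
take distinct values in~$K'_v$ on it, namely the roots of~$R_{\fp_2}$. So the Galois group fixes
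all long roots, and the torus is split.
\end{proof}

\begin{lem}\label{lem:tori}
Let $v_1,\dots,v_s$ be distinct places of~$K'$ lying below dense places. For each~$i$ let $B_i$
be an \'etale $K'_{v_i}$-algebra of dimension~$n$, with an involution whose fixed algebra has
dimension~$n/2$. Assume that either $v_i$ is good or the norm one torus of~$B_i$ is anisotropic.
Then there is a regular~$\fp$ with $K'_{v_i}[X]/(R_\fp)\cong B_i$ for all~$i$, the involution
corresponding to $X\mapsto X^{-1}$.
\end{lem}

\begin{proof}
Choose a dense place above each~$v_i$. The joint projective image is open in
$\prod_iH(K'_{v_i})$. For one residue characteristic this is Lemma~\ref{lem:pink}. For several,
pass to an open subgroup of~$G_F$ whose image at each~$\ell$ is pro-$\ell$.

The norm one torus of~$B_i$ is a maximal torus of~$\Sp_n$: it preserves the form
$\Tr(\theta x\bar y)$, where $\theta$ is a unit with $\bar\theta=-\theta$. Anisotropic maximal
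tori transfer to all inner forms \cite[\S10]{Ko}. So in both cases the torus embeds in the simply
connected cover of~$H$ at~$v_i$. It has points $x$ arbitrarily close to~$1$ such that $x^2$
generates~$B_i$. By Krasner's lemma, $K'_{v_i}[X]/(R(g))\cong B_i$ for all $g$ near~$x$.

The roots of the $R_\fp$ have bounded degree over~$\QQ$, so regularity involves only finitely
many roots of unity. It is thus a nonempty Zariski open condition on Frobenius, and Chebotarev's
theorem gives~$\fp$.
\end{proof}

\begin{prop}\label{prop:good}
For all $\ell$ in a set of density one, every place of $K'$ above~$\ell$ is good. Moreover,
$K'=K$.
\end{prop}

\begin{proof}
\emph{There are infinitely many good places.} Let $v$ lie below a dense place. Apply
Lemma~\ref{lem:tori} at~$v$ twice: to the unramified extension of degree~$n$, and to $M^{n/2}$
with $M/K'_v$ ramified quadratic. Both tori are anisotropic. Call the resulting places
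$\fp_1,\fp_2$. A lift of Frobenius fixing~$M$ acts as an $n$-cycle on the roots of~$R_{\fp_1}$
and trivially on those of~$R_{\fp_2}$. Now apply Chebotarev's theorem to the splitting field of
$R_{\fp_1}R_{\fp_2}$ over~$K'$.

\emph{From infinitely many to density one.} Let $k$ be $K'$ or~$\QQ$, and call a place of~$k$
good if all places of~$K'$ above it are good. Suppose that infinitely many good places of~$k$
split completely in~$K'$. We show that the good places of~$k$ have density one.

Let $\Sigma=\Hom_k(K',\overline\QQ)$ and let $\widetilde K$ be the Galois closure of $K'/k$. For
regular~$\fp$ let $N_\fp$ be the splitting field of $\prod_{\tau\in\Sigma}\tau R_\fp$
over~$\widetilde K$. Its group over~$\widetilde K$ embeds in~$W^\Sigma$, where $W$ is the group
of signed permutations of $n/2$ letters. We claim that for every finite Galois extension $N/k$
containing~$\widetilde K$ there is a regular~$\fp$ with $\Gal(NN_\fp/N)=W^\Sigma$.

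Consider a local field $M$ with uniformiser~$\varpi$ and residue characteristic greater than~$n$.
A generator of tame inertia acts on the embeddings of $M(\varpi^{1/2r})$ as a negative $r$-cycle,
and on those of $M(\varpi^{1/r})^2$ as a positive $r$-cycle, for the evident involutions. Products
of these algebras give every conjugacy class of~$W$. For each class $c$ of~$W^\Sigma$ choose a
different good place $v_c$ of~$k$, of residue characteristic greater than~$n$, split completely
in~$K'$ and unramified in~$N$. By Lemma~\ref{lem:tori} there is a regular~$\fp$ such that, for
all~$c$, an inertia group at~$v_c$ contains an element acting in the class~$c$. These inertia
groups fix~$N$. A subgroup of a finite group meeting every conjugacy class is the whole group,
and the claim follows.

Inductively we get $\fp_1,\dots,\fp_j$ with
$\Gal(N_{\fp_1}\cdots N_{\fp_j}/\widetilde K)=(W^\Sigma)^j$. Let $\sigma$ be a Frobenius element in
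this field at an unramified place of~$k$. A place of~$K'$ above it corresponds to the orbit of
some $\tau\in\Sigma$, of length $f$ say. The factorisation of $R_{\fp_i}$ at that place is given
by the cycles of~$\sigma^f$ on the roots of~$\tau R_{\fp_i}$. If $u\in(W^\Sigma)^j$ is supported
at~$\tau$, then $(\sigma u)^f$ acts on these roots as~$\sigma^fu$. So this action is uniformly
distributed in~$W^j$ as $\sigma$ runs through a coset of~$(W^\Sigma)^j$. Apart from finitely many
exceptions, the place is good once one component is an $n$-cycle and another is trivial. The
places of~$k$ that are not good therefore have upper density at most
$2\,|\Sigma|\,(1-1/|W|)^j$. Let $j\to\infty$.

\emph{Conclusion.} By the first step, the second applies with $k=K'$. Hence the primes split
completely in~$K'$ are good outside a set of density zero, and the second step applies with
$k=\QQ$. By Lemmas \ref{lem:pink} and~\ref{lem:good}, $K\otimes\QQ_\ell=K'\otimes\QQ_\ell$ for
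good~$\ell$, so $K=K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\ell$ be odd and good, and apply Lemma~\ref{lem:pink} to all $\lambda\mid\ell$. The joint
projective image is an open subgroup $\Gamma_\ell$ of $\bG(K\otimes\QQ_\ell)$. Let it act by
conjugation on the $\QQ_\ell$-vector space $\mathrm M_n(K\otimes\QQ_\ell)$. The characteristic
polynomial of $\Frob_\fp$ on $\End(\rho_\lambda)$ is independent of~$\lambda$. It has
coefficients in $K_\lambda$ for all $\lambda$ above good primes not divisible by~$\fp$, hence
in~$K$. Taking norms, we see that we have a semisimple $\QQ$-rational compatible system, indexed by
a set of primes of density one. Its algebraic monodromy groups are the Weil restrictions
of~$\bG$ from $K\otimes\QQ_\ell$.

Larsen's theorem \cite[Theorem~3.17]{La} states that for such a system, and for $\ell$ in a set
of density one, the preimage of $\Gamma_\ell$ in the simply connected cover is a hyperspecial
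maximal compact subgroup. After conjugation it is $\Sp_n(\cO_K\otimes\ZZ_\ell)$. Since
$\Gamma_\ell$ normalises it, we have $\Gamma_\ell\subseteq\bG(\cO_K\otimes\ZZ_\ell)$. So the image
of $\overline\rho_\lambda^\proj$ is $\PSp_n(\kappa(K_\lambda))$ or $\PGSp_n(\kappa(K_\lambda))$.

The first case occurs exactly when the multiplier $\Gamma_\ell\to K_\lambda^\times/K_\lambda^{\times2}$
is trivial. If $b(g)\ne0$, then $b(g)$ and $m(g)$ agree modulo squares. The Frobenius elements
with $b_\fp\ne0$ are dense in~$G_F$, because every nonempty open subset of~$G_F$ has Zariski dense
image in~$\bG$. This gives the stated criterion.
\end{proof}

We end the section with the comparison with~\cite{I}.

\begin{rem}
If $\overline\rho_\lambda$ has huge image and $\ell$ is large in terms of~$n$, then $\lambda$ is
dense. Indeed, $\Sp_n(\FF_\ell)$ acts absolutely irreducibly on~$\mathfrak{sp}_n$. So the Zariski
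closure of $\rho_\lambda^\proj(G_F)$ has Lie algebra $0$ or~$\mathfrak{sp}_n$. In the first case
it is a finite group with subquotient $\PSp_n(\FF_\ell)$, which Jordan's theorem excludes for
large~$\ell$.
\end{rem}

Suppose that $L/\QQ$ is Galois. An \emph{inner twist} of~$\rb$ is a pair $(\gamma,\epsilon)$, with
$\gamma\in\Gal(L/\QQ)$ and $\epsilon:G_F\to L^\times$ of finite order, such that
$\gamma(a_\fp)=\epsilon(\Frob_\fp)a_\fp$ for all $\fp\notin S$. Here $\epsilon$ is determined
by~$\gamma$, since the Frobenius elements with $a_\fp\ne0$ are dense.

\begin{lem}\label{lem:inner}
If the multiplier is $\psi\chi_\ell^a$ with $\psi:G_F\to L^\times$ of finite order, then $\gamma$
occurs in an inner twist if and only if it fixes~$K$.
\end{lem}

\begin{proof}
Let ${}^\gamma\rb$ be the conjugate system, with polynomials $\gamma P_\fp$. If
$(\gamma,\epsilon)$ is an inner twist, then ${}^\gamma\rho_\lambda$ and
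$\rho_\lambda\otimes\epsilon$ have the same character, so $\gamma$ fixes all~$b_\fp$.

Conversely, let $\gamma$ fix~$K$ and let $\lambda$ be dense for both systems. Their functions~$b$
agree, so the joint image is not Zariski dense in $\bG\times\bG$. By Goursat's lemma,
${}^\gamma\rho_\lambda\cong\rho_\lambda\otimes\epsilon$ with $\epsilon^2={}^\gamma\psi/\psi$. We
can write ${}^\gamma\psi=\psi^c$ with $c$ odd. Then $\epsilon=\pm\psi^{(c-1)/2}$ pointwise, so
$\epsilon$ has finite order and values in~$L$. The required relation holds for $\fp\nmid\ell$.
Comparing the two systems at a dense place of another residue characteristic gives it for
$\fp\mid\ell$ too.
\end{proof}

\section{Families coming from Hilbert modular varieties}\label{sec:families}

In this section we construct sheaves on the projective line over~$\QQ$ with a given totally real
trace field. Their monodromy is irreducible but far from full. From now on $L\subset\CC$ is a
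Galois number field containing $\zeta_3$ and the totally real fields under consideration.

\begin{defi}
Let $C$ be a smooth projective geometrically connected curve over~$\QQ$. A \emph{family of
weight~$j$} on~$C$ consists of:
\begin{itemize}
\item a dense open $U\subseteq C$ with a smooth model $\cU$ over some $\ZZ[1/N]$;
\item a local system $\cW$ of $L$-vector spaces on $U(\CC)$;
\item for each place $\lambda\mid\ell$ of~$L$, a lisse $L_\lambda$-sheaf $\cW_\lambda$ on
$\cU[1/\ell]$ inducing $\cW\otimes L_\lambda$ on $U(\CC)$.
\end{itemize}
At every point of~$\cU$ over a finite field, the characteristic polynomial of geometric Frobenius
must lie in $\cO_L[X]$, be independent of~$\lambda$, and have Weil numbers of weight~$j$ as its
roots. The family is \emph{orthogonal} (\emph{symplectic}) if $\cW$ has a perfect symmetric
(alternating) pairing which extends to pairings on the~$\cW_\lambda$ with values
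in~$L_\lambda(-j)$.
\end{defi}

We shrink $U$ and enlarge $N$ freely. The \emph{monodromy group} is that of~$\cW$, and
\emph{irreducible} means that it is absolutely irreducible. The \emph{drop} of a linear
automorphism $T$ is the rank of $T-1$. A point of $C(\CC)$ is \emph{singular} if the local
monodromy there is not trivial.

Families are stable under tensor products, under pull-back and push-forward by finite maps, and
under conjugation of the coefficients by $\Gal(L/\QQ)$. For $u\in\QQ(C)^\times$ we write
$\eta(u)$ for the orthogonal family of rank one and weight~$0$ defined by~$\sqrt u$. Let
$\gamma\in\Gal(L/\QQ)$ and let $\epsilon$ be a Dirichlet character with $\epsilon^2=1$. A family
\emph{has the twist} $(\gamma,\epsilon)$ if $\gamma(\tau)=\epsilon(q)\tau$ for every Frobenius
trace~$\tau$ at a point over a field~$\FF_q$.

\begin{lem}\label{lem:disjoint}
\begin{enumerate}[(a)]
\item If local systems on~$\PP^1$ have pairwise disjoint singular sets, their joint monodromy
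group is the product of their monodromy groups. If they are irreducible, so is their tensor
product.
\item If no critical value of $\phi:\PP^1\to\PP^1$ is singular for~$\cW$, then $\phi^*\cW$
and~$\cW$ have the same monodromy group.
\end{enumerate}
\end{lem}

\begin{proof}
The fundamental group is generated by loops around single points, and each acts trivially on all
but at most one of the local systems. This proves~(a). For~(b), apply~(a) to $\cW$ and the
permutation representation on the sheets of~$\phi$.
\end{proof}

\begin{prop}\label{prop:curve}
Let $K$ be totally real. There are a curve~$C$, a point $z\in C(\QQ)$ and an irreducible
symplectic family $\cE$ on~$C$, of rank~$2$ and weight~$1$, with the following properties. The
Frobenius traces lie in~$K$, the traces of the monodromy group generate~$K$, and the local
monodromy at~$z$ is unipotent and not trivial.
\end{prop}

\begin{proof}
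Let $g=[K:\QQ]$ and let $\mathfrak d$ be the different. Let $X$ be the moduli space of
$g$-dimensional abelian varieties~$A$ with an action of~$\cO_K$, a polarisation
$A\otimes_{\cO_K}\mathfrak d\cong A^\vee$, and an $\cO_K$-linear embedding
$\mu_5\otimes\mathfrak d^{-1}\to A$. We use the following standard facts
(\cite{Ra}, \cite[Chapters 2 and~3]{Go}). The space $X$ is a fine moduli space, smooth,
quasi-projective and geometrically connected over~$\QQ$. We have
$X(\CC)=\Gamma\backslash\mathbb H^g$, where $\Gamma\subset\SL_2(K)$ is a congruence subgroup
whose traces are congruent to~$2$ modulo~$5$.

The first cohomology of the universal abelian scheme has rank~$2$ over~$K$, and its monodromy
group is~$\Gamma$. Its $\lambda$-adic components have determinant $\chi_\ell^{-1}$, are pure of
weight~$1$, and have Frobenius polynomials in $\cO_K[X]$ independent of~$\lambda$~\cite{Ri}. The
group $\Gamma$ is irreducible, and its traces generate~$K$, as one sees from products of upper and
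lower unipotent matrices.

Let $\overline X$ be a smooth projective compactification over~$\QQ$. The Tate curve with its
canonical subgroup~$\mu_5$, tensored with~$\mathfrak d^{-1}$, is a point of $X(\QQ((q)))$ with bad
reduction. It specialises to a rational point $z$ of $\overline X\setminus X$.

Embed $\overline X$ in a projective space. The quadrics through~$z$ define an immersion of~$X$.
By the theorems of Bertini and Lefschetz \cite[Part~II, \S1.2]{GM}, $g-1$ general such quadrics
cut out a smooth connected curve $U\subseteq X$ such that $\pi_1(U(\CC))\to\Gamma$ is surjective.
General quadrics also meet $\overline X$ transversally at~$z$, and meet the boundary in a finite
set. These conditions hold on a Zariski open set, so we can take the quadrics over~$\QQ$. Then
$z$ is a rational point of the smooth completion $C$ of~$U$. Let $\cE$ be the restriction to~$U$
of the above cohomology, with scalars extended from $K$ to~$L$.

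The local monodromy $T$ at~$z$ is quasi-unipotent by the monodromy theorem. So the algebraic
integer $(\Tr T-2)/5$ has absolute value less than~$1$ at every real place. It vanishes, and $T$
is unipotent. If $T$ were trivial, a punctured disc around~$z$ would lift to the bounded
domain~$\mathbb H^g$. The lift would extend over the puncture, contradicting $z\notin X$.
\end{proof}

\begin{prop}\label{prop:M}
Let $K$ be totally real. There is an irreducible symplectic family $\cM_K$ of weight~$1$
on~$\PP^1$ whose Frobenius traces lie in~$K$, whose monodromy traces generate~$K$, and whose local
monodromy at~$0$ is unipotent of drop~$1$.
\end{prop}

\begin{proof}
Choose $\pi:C\to\PP^1$ over~$\QQ$ whose zeros are simple, include~$z$, and otherwise lie in~$U$.
Choose a nonconstant $u_0$, without poles on $\pi^{-1}(0)$, such that $\QQ(C)=\QQ(\pi,u_0)$. For
all but finitely many $c\in\QQ$, the function $u=u_0-c$ is invertible on $\pi^{-1}(0)$ and has a
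simple zero~$P$ with the following property: the fibre of~$\pi$ through~$P$ is unramified, lies
in~$U$, and contains no other zero or pole of~$u$. Put $\cM_K=\pi_*(\cE\otimes\eta(u))$. The
assertions on Frobenius traces and on the point~$0$ are clear.

A stalk of $\cM_K$ is a direct sum of $\deg\pi$ planes, permuted transitively by the monodromy
group. The stabiliser of a plane acts on it through the monodromy group of $\cE\otimes\eta(u)$.
The local monodromy $s$ at~$\pi(P)$ is $-1$ on one plane and $1$ on the others, so $(1-s)/2$ is
the projector onto that plane. An invariant subspace is therefore the sum of its intersections
with the planes, which proves irreducibility. For $h$ in the stabiliser of that plane,
$(\Tr h-\Tr hs)/2$ is, up to sign, the trace of $h$ on~$\cE$. So the traces generate~$K$.
\end{proof}

The next construction is needed only to produce inner twists.

\begin{prop}\label{prop:G}
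Let $E/K$ be a quadratic extension of totally real fields and let $\epsilon$ be the character of
a quadratic field $\QQ(\sqrt c)$. There is an irreducible orthogonal family $\cG$ of weight~$2$
on~$\PP^1$ which, for each $\gamma\in\Gal(L/K)$, has the twist $(\gamma,1)$ if $\gamma$
fixes~$E$, and $(\gamma,\epsilon)$ otherwise.
\end{prop}

\begin{proof}
Let $\sigma\in\Gal(L/K)$ be nontrivial on~$E$, and let $\iota(x)=c/x$. After a change of
coordinate, the singular set $Z$ of $\cM=\cM_E$ is such that $Z$, $\iota Z$ and $\{0,\infty\}$
are disjoint. Put
$$\cN=\cM\otimes\iota^*({}^\sigma\!\cM)\otimes\eta(x),\qquad
\cG=\pi_*\cN\quad\text{with }\pi(x)=x+c/x.$$
By Lemma~\ref{lem:disjoint}, $\cN$ is irreducible. Consider products of loops around points
of~$Z$. Up to the factor $\mathrm{rk}\,\cM$, their traces on $\cN$ and~$\iota^*\cN$ are their
traces on $\cM$ and~${}^\sigma\!\cM$. Hence $\iota^*\cN\not\cong\cN$, and $\cG$ is irreducible by
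Mackey's criterion.

Let $\tau$ be the trace function of~$\cM$ over~$\FF_q$, and $\nu$ the quadratic character
of~$\FF_q$. The trace function of~$\cN$ is $\tau'(x)=\tau(x)\,\sigma(\tau(c/x))\,\nu(x)$. It
takes values in~$E$ and satisfies $\sigma(\tau'(x))=\nu(c)\tau'(c/x)$, where $\nu(c)=\epsilon(q)$.
Now sum over a fibre of~$\pi$.
\end{proof}

\section{Middle convolution and its monodromy}\label{sec:MC}

In this section we turn an irreducible orthogonal family into symplectic families with Zariski
dense monodromy, without losing the trace field. For a family $\cW$ on~$\PP^1$, let $\MC(\cW)$ be
the middle convolution with the quadratic character. Its stalk at~$t$ is
$$H^1\big(\PP^1,\ i_*(\cW\otimes\eta(t-x))\big),$$
where $i$ is the inclusion of $U\setminus\{t,\infty\}$.

\begin{prop}\label{prop:MC}
Let $\cW$ be an irreducible orthogonal family on~$\PP^1$ of weight~$j$ and rank at least~$2$, not
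singular at~$\infty$. Put $\cV=\MC(\cW)$. Let $g_y$ and $T_y$ be the local monodromies of $\cW$
and~$\cV$ at $y\in\CC$.
\begin{enumerate}[(a)]
\item $\cV$ is irreducible, its rank is the sum of the drops of the~$g_y$, and
$\MC(\cV)\cong\cW$ as local systems.
\item $T_y$ acts on $\cV/\cV^{T_y}$ as $-g_y$ acts on $\cW/\cW^{g_y}$.
\item $\cV$ is a symplectic family of weight $j+1$, and it has every twist that $\cW$ has.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (a) and~(b) are due to Katz \cite[\S2.9, \S3.3]{Ka1}; see also~\cite{DR}.

For~(c), enlarge $N$ so that $(\PP^1\setminus\cU)\cup\{\infty\}$ is \'etale over $\ZZ[1/N]$. The
sheaves are tame along this divisor by Abhyankar's lemma. So $\cV_\lambda$ is lisse and its
formation commutes with base change (cf.\ \cite[Chapter~8]{Ka1}). Poincar\'e duality gives a
perfect alternating pairing with values in $L_\lambda(-j-1)$.

Let $t$ be a point over~$\FF_q$. The sheaf $\cW_\lambda\otimes\eta(t-x)$ has monodromy $-1$
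at~$t$, so its only compactly supported cohomology is~$H^1_c$. By the trace formula, the Frobenius
polynomial of~$H^1_c$ lies in $\cO_L[X]$ and is independent of~$\lambda$. If $\cW$ has the twist
$(\gamma,\epsilon)$, applying $\gamma$ to this polynomial multiplies its roots by~$\epsilon(q)$. By
\cite[1.8.1 and~3.2.3]{De}, the stalk of~$\cV_\lambda$ is a quotient of~$H^1_c$ which is pure of
weight $j+1$, and the kernel has smaller weights. Weights are invariant under Galois conjugation,
so all these properties pass to the factor of weight $j+1$.
\end{proof}

\begin{lem}\label{lem:dense}
Fix $w$ and~$D$, and let $V$ be a complex symplectic space whose dimension~$n$ is large in terms
of $w$ and~$D$. Suppose that an irreducible subgroup of $\Sp(V)$ is generated by finitely many
elements of drop at most~$w$, that one of them is unipotent and not trivial, and that the drops of
the non-unipotent ones add up to at most~$D$. Then the subgroup is Zariski dense.
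\end{lem}

\begin{proof}
Let $G$ be the Zariski closure. It is reductive, and $G^\circ$ contains the unipotent generators.
The group $G$ permutes the isotypic components of $V$ under~$G^\circ$ transitively. An element
moving components of total dimension~$r$ has drop at least~$r/2$. So two or more components would
force $n\le2D$. Hence $V$ is isotypic, and
$$V=V_0\otimes V_1\otimes\dots\otimes V_s,$$
where $V_0$ is the multiplicity space and $V_1,\dots,V_s$ are irreducible modules for the simple
factors of $\fg=\mathrm{Lie}\,G$. We have $s\ge1$, and $G$ permutes the algebras $\End(V_i)$.

Suppose that $2\le\dim V_i\le\sqrt n$ for some~$i$. By Schur's lemma some generator~$T$ does not
centralise $\End(V_i)$. Choose $A\in\End(V_i)$ with distinct eigenvalues and $TAT^{-1}\ne A$. The
difference $TAT^{-1}-A$ has rank at most~$2w$ on~$V$. But its rank is at least
$n/\dim V_i\ge\sqrt n$ if $T$ preserves $\End(V_i)$, and at least $n/2$ otherwise. This is absurd
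for large~$n$. So $\fg$ is simple and acts irreducibly.

Now $\fg$ contains a nonzero nilpotent element of rank at most~$w$. Its conjugates span~$\fg$, so
$n\le w\dim\fg$. Thus $\fg$ is classical of large rank~$k$. The closure of a nonzero nilpotent
orbit contains the long root vectors, so these have rank at most~$w$. A short root vector is a sum
of two conjugates of long ones, as one checks in~$\mathfrak{sp}_4$. The images of the $2k$
Chevalley generators add up to a nonzero submodule, whence $n\le4kw$. For large~$k$, Weyl's
formula shows that every nontrivial irreducible module other than the standard one and its dual
has dimension at least~$k^2/2$. So $V$ is the standard module. Since it is symplectic,
$\fg=\mathfrak{sp}(V)$.
\end{proof}

\begin{prop}\label{prop:V}
Let $\cW_0$ be an irreducible orthogonal family on~$\PP^1$ of weight~$j$ and rank~$w$. Assume that
its local monodromy at~$0$ is unipotent, of positive even drop $n_1$ dividing~$w$. Then for every
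large multiple $n$ of~$n_1$ there is a symplectic family $\cV$ on~$\PP^1$, of rank~$n$ and weight
$j+1$, such that:
\begin{enumerate}[(a)]
\item $\cV$ has every twist that $\cW_0$ has;
\item its monodromy group is Zariski dense in~$\Sp_n$;
\item the field generated by the values of~$b$ on this group contains all traces of the
monodromy group of~$\cW_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\infty$ is not singular. Let $D_0$ be the sum of the drops of~$\cW_0$. Choose
$c\in\QQ^\times$ such that no critical value of $\phi=c\prod_{i=1}^w(x-i)$ is singular. Let $f$ be
a separable polynomial of even degree with $r$ roots among $1,\dots,w$ and $e$ further rational
roots at which $\phi^*\cW_0$ is not singular. Put
$$\cW=\phi^*\cW_0\otimes\eta(f),\qquad \cV=\MC(\cW).$$
By Lemma~\ref{lem:disjoint}, $\cW$ is irreducible, and its monodromy traces are those of~$\cW_0$ up
to sign. It is not singular at~$\infty$. At each root of~$f$ its drop is~$w$, so $\cV$ has rank
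$$wD_0+r(w-n_1)+ew=wD_0-rn_1+(r+e)w.$$
Given $n$, choose $0\le r<2w/n_1\le w$ with $n\equiv wD_0-rn_1\pmod{2w}$. If $n$ is large, there
is $e>0$ with $r+e$ even for which the rank is~$n$. Part~(a) follows from
Proposition~\ref{prop:MC}(c).

The monodromy group of~$\cV$ is generated by the~$T_y$ with $y\in\CC$. By
Proposition~\ref{prop:MC}(b) they have drop at most~$w$. At the $e$ further roots of~$f$ we have
$g_y=-1$, so $T_y$ is unipotent and not trivial. The other drops add up to at most $wD_0+w^2$,
which does not depend on~$n$. Lemma~\ref{lem:dense} gives~(b).

Let $\gamma\in\Gal(L/\QQ)$ fix the values of~$b$. By (b) and Goursat's lemma,
${}^\gamma\cV\cong\cV\otimes\theta$ as complex local systems, for a character $\theta$ with values
in~$\{\pm1\}$. Both $T_y$ and $\theta(T_y)T_y$ have drop at most $w<n/2$, so $\theta$ is trivial.
Convolution commutes with conjugation of coefficients, so Proposition~\ref{prop:MC}(a) gives
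${}^\gamma\cW\cong\cW$. Thus $\gamma$ fixes the monodromy traces of~$\cW_0$, which proves~(c).
\end{proof}

\section{Compatible systems with prescribed fields and inner twists}\label{sec:systems}

In this section we specialise the families to obtain compatible systems over~$\QQ$.

\begin{proof}[Proof of Theorems \ref{thm:2} and~\ref{thm:3}]
We treat both existence statements together, taking $E=K$ for Theorem~\ref{thm:2}. Let
$\sigma_1,\dots,\sigma_s$ be a basis of~$\Delta$, and let $E_i/K$ be the quadratic extension fixed
by all $\sigma_h$ with $h\ne i$. Let $\cG_i$ be the family of Proposition~\ref{prop:G} for $E_i/K$
and~$\epsilon_{\sigma_i}$.

We also need an irreducible symplectic family $\cQ$ of rank~$2$ on~$\PP^1$ with rational Frobenius
traces, of weight $j=0$ or $j=1$. For $j=1$ take the Legendre family of elliptic curves. For $j=0$
take a regular Galois extension of $\QQ(x)$ with group
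$\ZZ/3\rtimes\ZZ/4\subset\SL_2(\QQ(\zeta_3))$. It exists because split extensions of abelian groups
are regular Galois groups over~$\QQ$ \cite[Chapter~IV]{MM}. The character of this representation
is rational.

After changes of coordinate in $\cQ$ and the~$\cG_i$, the factors of
$$\cW_0=\cM_K\otimes\cQ\otimes\cG_1\otimes\dots\otimes\cG_s$$
have pairwise disjoint singular sets. By Lemma~\ref{lem:disjoint}, $\cW_0$ is irreducible and its
monodromy traces generate a field containing~$K$. It is orthogonal of weight $1+j+2s$, and it has
the twist $(\gamma,\epsilon_{\gamma|E})$ for every $\gamma\in\Gal(L/K)$. Its local monodromy
at~$0$ is unipotent of drop
$$n_1=2\prod_i\mathrm{rk}\,\cG_i.$$
In particular, $n_1=2$ if $E=K$. For every large multiple $n$ of~$n_1$, Proposition~\ref{prop:V}
gives a family $\cV$ of rank~$n$ and weight $a=2+j+2s$, on some open $U\subset\PP^1$.

Fix a prime~$\ell_0$. The sheaves $\cV_\lambda$ with $\lambda\mid\ell_0$ give a representation of
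the arithmetic fundamental group of~$U$. Its image is a compact $\ell_0$-adic Lie group
$\Pi\subset\GL_n(L\otimes\QQ_{\ell_0})$ containing the monodromy group of~$\cV$. By Hilbert's
irreducibility theorem for $\ell_0$-adic Lie extensions \cite[\S10.6]{Se}, there is $t\in U(\QQ)$
at which $G_\QQ$ still has image~$\Pi$. For every~$\lambda$ let $\rho_\lambda$ be the dual of the
stalk of $\cV_\lambda$ at~$t$. These representations form a pure symplectic compatible system with
multiplier~$\chi_\ell^a$. The set~$S$ consists of the divisors of~$N$ and the primes modulo which
$t$ leaves~$\cU$. The places above~$\ell_0$ are dense by Proposition~\ref{prop:V}(b).

By Proposition~\ref{prop:V}(a), $a_p\in E$ and $\sigma(a_p)=\epsilon_\sigma(\Frob_p)a_p$ for
$\sigma\in\Delta$. Hence $b_p=a_p^2/p^a$ lies in~$K$, so $K_\rb\subseteq K$. On the other hand,
Chebotarev's theorem gives $b(\Pi)\subseteq K_\rb\otimes\QQ_{\ell_0}$. The values of~$b$ on the
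monodromy group therefore lie in $L\cap(K_\rb\otimes\QQ_{\ell_0})=K_\rb$.
Proposition~\ref{prop:V}(c) now gives $K_\rb=K$. If $\sigma\ne1$, there is a prime~$p$ with
$\epsilon_\sigma(\Frob_p)=-1$ and $a_p\ne0$, so $\sigma$ does not fix~$E_\rb$. Hence $E_\rb=E$.

For the converses, let $\rb$ be dense and pure of weight~$w$. Under every complex embedding we
have $b_\fp=|a_\fp|^2/(N\fp)^w\ge0$, so $K_\rb$ is totally real. Now let $F=\QQ$ and let the
multiplier be~$\chi_\ell^a$. Then $a_p^2=p^ab_p$ is a totally non-negative element of~$K_\rb$.
Thus $E_\rb$ is totally real and is generated over $K_\rb$ by square roots. Enlarging~$L$, we may
assume it Galois. Lemma~\ref{lem:inner} attaches to each $\sigma\in\Gal(E_\rb/K_\rb)$ a unique
character~$\epsilon_\sigma$, and $\epsilon_\sigma^2=1$. Uniqueness makes
$\sigma\mapsto\epsilon_\sigma$ a homomorphism. It is injective because the $a_p$ generate~$E_\rb$.
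\end{proof}

\section{Application to the inverse Galois problem}\label{sec:IGP}

Let $\rb$ be a dense symplectic compatible system. Consider the primes~$\ell$ for which some
$\overline\rho_\lambda^\proj$ with $\lambda\mid\ell$ has image $\PSp_n(\FF_{\ell^d})$ or
$\PGSp_n(\FF_{\ell^d})$. By Theorem~\ref{thm:1} and Chebotarev's theorem, their density is exactly
the proportion of elements with a cycle of length~$d$ in the Galois group of the normal closure
of~$K_\rb$, acting on the embeddings of~$K_\rb$. Theorem~\ref{thm:2} lets us choose this field.

\begin{proof}[Proof of Theorem~\ref{thm:4}]
For $d\ge2$ the identity has no cycle of length~$d$, which proves the last assertion.

Choose $s$ so that $\prod_{r\mid2d}(1-r^{-s})>1-\varepsilon$, the product being over primes.
Choose distinct primes $p_1,\dots,p_s\equiv1\pmod{4d}$, and let $E$ be the compositum of the
subfields of degree~$2d$ of the $\QQ(\zeta_{p_i})$. It is totally real with group $(\ZZ/2d)^s$. Let
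$K$ be the subfield with group $(\ZZ/d)^s$. The unramified primes $\ell\ge5$ whose Frobenius in~$E$
has order~$2d$ form a set $\mathcal L_0$ of density $\prod_{r\mid 2d}(1-r^{-s})$. For
$\lambda\mid\ell\in\mathcal L_0$ we have
$$\kappa(K_\lambda)=\FF_{\ell^d},\qquad [E_\lambda:K_\lambda]=2.$$
For each system below, $\mathcal L$ is obtained from $\mathcal L_0$ by removing the density zero set
excluded in Theorem~\ref{thm:1}.

Apply Theorem~\ref{thm:2} to~$K$ with $a=2$. Then $b_p=(a_p/p)^2$ is a square in~$K$. By
Theorem~\ref{thm:1}, the image of $\overline\rho_\lambda^\proj$ is $\PSp_n(\FF_{\ell^d})$ for all
$\lambda\mid\ell\in\mathcal L$. The reduction of $\rho_\lambda\otimes\chi_\ell^{-1}$ has trivial
multiplier, so its image has index at most~$2$ in $\Sp_n(\FF_{\ell^d})$. That group is perfect, so
the image is all of it. The fields cut out are unramified outside $S\cup\{\ell\}$.

If $d$ is odd, apply Theorem~\ref{thm:2} with $a=3$. There is a prime~$p$ with $a_p\ne0$ which is
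a quadratic non-residue modulo~$\ell$. Then $b_p=a_p^2/p^3$ is not a square in~$K_\lambda$, and
the projective image is $\PGSp_n(\FF_{\ell^d})$.

For arbitrary~$d$, apply Theorem~\ref{thm:3} to $E/K$, with $a$ even and any $s$ independent
quadratic characters. The $a_p$ with $p\ne\ell$ generate a field containing~$K$ that no
$\sigma\ne1$ fixes, so they generate~$E$. Since $E\not\subseteq K_\lambda$, some
$b_p=(a_p/p^{a/2})^2$ with $p\ne\ell$ is not a square in~$K_\lambda$. The projective image is
again $\PGSp_n(\FF_{\ell^d})$.
\end{proof}

\end{document}
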